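\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\QW}{\mathcal{Q}_{\mathcal{W}}}
\newcommand{\RW}{\mathcal{R}_{\mathcal{W}}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ho}{\textnormal{Ho}(\mathfrak{M})}
\newcommand{\HOM}{\mathcal{H}om}
\numberwithin{equation}{section}

\begin{document}

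\title{Canonical towers in arbitrary abelian model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillespie computed the morphism groups in the homotopy category of a hereditary abelian model structure from canonical resolutions and from Yoneda Ext groups. We remove the hereditary hypothesis. The resolution becomes a tower of complexes, the Ext group becomes a colimit, and the homotopy category is always algebraic. We determine exactly when the original formulas remain valid. We also construct a cofibrantly generated model structure on a Grothendieck category in which no single resolution, coresolution, or choice of replacement objects will do.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to compute morphisms in the homotopy category of an arbitrary abelian model structure by homological algebra in the ground category.

Let $\M=(\Q,\W,\R)$ be an abelian model structure on $\A$. Put $\QW=\Q\cap\W$ and $\RW=\R\cap\W$, and write $[A,B]$ for $\Ho(A,B)$. Every object $A$ has an \textbf{$\M$-resolution}
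$$W_A\ \equiv\ \cdots\to W_1\to W_0\to W_{-1}\to W_{-2}\to\cdots .$$
This is an exact complex, built to the left of $A$ from special $\QW$-precovers and to the right of $A$ from special $\RW$-preenvelopes. The $\M$-resolution of a cofibrant replacement $QA$ is called a \textbf{canonical resolution} of $A$. The main results of Gillespie's paper \cite[Theorem~6.5, Corollary~6.6, Theorem~7.3]{Gil20} say that, when $\M$ is hereditary,
\begin{align}
[A,\Sigma^nB]&\cong H^n\Hom(W_{QA},RB) &&(n\in\Z),\label{eq-res}\\
[A,\Sigma^nB]&\cong \Ext^n_{\A}(QA,RB) &&(n\geq1).\label{eq-ext}
\end{align}
Nakaoka and Palu \cite{NP19} proved that $\Ho$ is triangulated for every $\M$, so the left sides always make sense. We find the right sides that compute them in general.

In Section~\ref{sec-towers} we attach to each object $A$ a \emph{canonical tower} $\T_A$ of exact complexes. It is unique up to canonical isomorphism, and $A\mapsto\T_A$ embeds $\Ho$ fully faithfully in the pro-category of $K(\A)$. Theorem~\ref{thm-cohomology} states that, with no hypothesis on $\M$,
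$$[A,\Sigma^nB]\cong H^n\Hom(\T_A,RB)\qquad(n\in\Z),$$
compatibly with long exact sequences. In the hereditary case one may take the tower of truncations of a canonical resolution, and this is \eqref{eq-res}.

Section~\ref{sec-Yoneda} does the same for \eqref{eq-ext}. By Theorem~\ref{thm-Yoneda},
$$[A,\Sigma^nB]\cong\colim_{A'\twoheadrightarrow A}\Ext^n_{\A}(A',B)\qquad(n\geq1),$$
where the colimit runs over the epimorphisms with trivial kernel. Theorem~\ref{thm-Verdier} gives a triangle equivalence $\Ho\simeq D^b(\A)/\langle\W\rangle$. Thus the homotopy category of every abelian model structure is algebraic.

In Section~\ref{sec-range} we find the exact range of the original formulas. The comparison maps underlying \eqref{eq-res} are all bijective if and only if the bifibrant objects form a Frobenius category whose projective-injectives are the trivial bifibrant objects. Surjectivity in one positive degree already forces this. The maps underlying \eqref{eq-ext} are all bijective only when $\M$ is hereditary.

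One would still hope to do without towers and colimits by choosing a better complex, or better replacements of $A$ and $B$. Theorem~\ref{thm-example} shows that this is impossible. It gives a cofibrantly generated model structure on a Grothendieck category, and an object $S$, with three properties. No complex of trivially cofibrant objects computes the functors $[S,\Sigma^n-]$. No complex of trivially fibrant objects computes the functors $[-,\Sigma^nS]$. No replacements of $S$ make the Yoneda comparison bijective in all large degrees. In particular, no hereditary model structure has the same trivial objects.

\subsection{Earlier work}
Gillespie \cite{Gil26} recently constructed non-hereditary models for derived categories. The closest work to ours is that of C.~Zhang and P.~Zhang \cite{ZZ26}. They call $\M$ \emph{exceptional} when the Frobenius condition above fails, and they construct exceptional structures over Nakayama algebras. They also prove \cite[Theorem~E]{ZZ26} that $\Ext^1_\A(A,B)\to[A,\Sigma B]$ is injective on bifibrant objects, and is bijective on them exactly in the non-exceptional case. So the equivalence of (1) and (6) in Theorem~\ref{thm-range} is essentially theirs. Their Nakayama examples all share their trivial objects with a hereditary structure (Example~\ref{ex-finite}), so they cannot show the behavior in Theorem~\ref{thm-example}.

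Describing extensions in a localization by fractions, as we do in all degrees in Theorem~\ref{thm-Yoneda}, is an idea found for $\Ext^1$ in \cite{NOS}. Theorem~\ref{thm-Verdier} is modeled on the classical description of the stable category of a Frobenius category as a Verdier quotient, due to Buchweitz, Keller--Vossieck and Rickard. The example in Section~\ref{sec-example} was suggested by Amiot's fundamental domain for cluster categories, in the form given by Iyama and Yang \cite{IY}.

\subsection{A word on exact categories}
We use abelian language. Except in Proposition~\ref{prop-criterion} and the examples, $\A$ may be any weakly idempotent complete exact category, with monomorphisms and epimorphisms understood to be admissible. Derived categories and algebraicity are understood in a larger universe when necessary.

\section{Notation and background}\label{sec-prelims}

Throughout, $\W$ is thick and $(\Q,\RW)$ and $(\QW,\R)$ are complete cotorsion pairs. Objects of $\Q\cap\R$ are called \textbf{bifibrant}, and $\omega=\Q\cap\W\cap\R$ is the core. The structure is \textbf{hereditary} if all higher Ext groups vanish across both cotorsion pairs. For this it suffices that $\Ext^2$ vanish, and it implies that $\Q$ is closed under kernels of epimorphisms \cite[Lemma~6.17]{Sto13}.

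The functor $\gamma\colon\A\to\Ho$ is the localization at the monomorphisms with trivial cokernel and the epimorphisms with trivial kernel. The weak equivalences are the maps that it inverts. We use two known facts, neither of which needs the hereditary condition.

\begin{enumerate}
\item[(H1)] If $A$ is cofibrant and $B$ is fibrant, then $\gamma\colon\Hom(A,B)\to[A,B]$ is onto, and its kernel consists of the maps factoring through $\omega$. The zero objects of $\Ho$ are the objects of $\W$. See \cite[Section~4]{Gil11}.
\item[(H2)] $\Ho$ is triangulated. There is a natural homomorphism $\theta\colon\Ext^1_\A(C,A)\to[C,\Sigma A]$ such that the distinguished triangles are, up to isomorphism, the triangles $A\to B\to C\xrightarrow{\theta(\xi)}\Sigma A$ attached to short exact sequences $\xi$. See \cite[Theorem~6.20]{NP19} and \cite[Theorem~6.34]{Gil25}.
\end{enumerate}

As usual we treat $\Sigma$ as an automorphism. We denote pushouts, pullbacks and splices of Yoneda extensions by juxtaposition. Since $\theta^1:=\theta$ is natural, it extends to natural homomorphisms
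$$\theta^n\colon\Ext^n_\A(A,B)\to[A,\Sigma^nB],\qquad \theta^{n+m}(\eta\xi)=\Sigma^n\theta^m(\eta)\circ\theta^n(\xi),$$
where $\xi$ has degree $n$ and $\eta$ has degree $m$. A \textbf{$\W$-extension} is an $n$-fold extension $\sigma$ whose middle terms are all trivial. By (H2), $\theta^n(\sigma)$ is then invertible.

Let $X$ be an exact chain complex, made of the short exact sequences
$$\epsilon_j\colon\quad 0\to C_{j+1}\to X_j\to C_j\to0 .$$
We call the objects $C_j=C_jX$ its cycles. Suppose that $X_j$ is trivial for all $j<k$, where $0\le k\le\infty$. The rules $u_0=1$ and $u_{j+1}=\Sigma^j\theta(\epsilon_j)\circ u_j$ define isomorphisms
$$u_n\colon C_0\to\Sigma^nC_n\qquad(n\le k)$$
in $\Ho$, natural for chain maps. The group $H^n\Hom(X,B)$ is $\Hom(C_n,B)$ modulo the maps that extend over $X_{n-1}$. So for $n\le k$ there is a natural \textbf{comparison map}
$$\kappa^n\colon H^n\Hom(X,B)\to[C_0,\Sigma^nB],\qquad f\mapsto\Sigma^n\gamma(f)\circ u_n .$$

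\begin{lemma}\label{lem-kappa}
Let $B$ be fibrant and $n\le k$.
\begin{enumerate}
\item If $C_n$ and $C_{n-1}$ are cofibrant, then $\kappa^n$ is bijective.
\item If $X_{n-1}\in\QW$, then $\kappa^n$ is surjective if and only if the map $\theta^1\colon\Ext^1_\A(C_{n-1},B)\to[C_{n-1},\Sigma B]$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Surjectivity follows from (H1). If $\gamma(f)=0$, then $f$ factors through some $W\in\omega$. Since $\Ext^1_\A(C_{n-1},W)=0$, it extends over $X_{n-1}$.

(2) As $\Ext^1_\A(X_{n-1},B)=0$, the rule $f\mapsto f\epsilon_{n-1}$ identifies $H^n\Hom(X,B)$ with $\Ext^1_\A(C_{n-1},B)$. Moreover $\kappa^n(f)=\Sigma^{n-1}\theta(f\epsilon_{n-1})\circ u_{n-1}$.
\end{proof}

\section{Canonical towers and their cohomology}\label{sec-towers}

Without the hereditary condition, the left half of $W_{QA}$ can have cycles that are not cofibrant. The right half has no such defect. So we use right halves only, and start them further and further to the left.

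\begin{definition}
A \textbf{stage of height $k\ge0$} is an exact complex
$$0\to T_k\to T_{k-1}\to T_{k-2}\to\cdots$$
with cofibrant cycles, with $T_k$ bifibrant, and with $T_j\in\omega$ for $j<k$. A \textbf{canonical tower} $\T_A$ of $A$ is a sequence of chain maps
$$\cdots\to T(2)\to T(1)\to T(0)$$
inducing weak equivalences on $C_0$, where $T(k)$ is a stage of height $k$, together with an isomorphism $C_0T(0)\cong A$ in $\Ho$. We use these data to identify every $C_0T(k)$ with $A$ in $\Ho$.
\end{definition}

\begin{proposition}
Every object has a canonical tower.
\end{proposition}

\begin{proof}
Any bifibrant object is the top term of a stage of any given height. Indeed, coresolve it by special $\RW$-preenvelopes. The cycles are cofibrant, so the new terms are cofibrant as well and lie in $\omega$. Let $T(0)$ be a stage with top term $RQA$.

Suppose $T=T(k)$ has been constructed. Let $D$ be a cofibrant replacement of the kernel of a special $\QW$-precover of $T_k$. Then $D$ is bifibrant and $\Sigma D\cong T_k$ in $\Ho$. Let $T'$ be a stage of height $k+1$ with top term $D$. In $\Ho$ we have $C_kT'\cong\Sigma D\cong T_k$. By (H1) this isomorphism is represented by a weak equivalence $g_k\colon C_kT'\to T_k=C_kT$.

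Define a chain map $T'\to T$ to be zero above degree $k$, and to be $T'_k\to C_kT'\to T_k$ in degree $k$. Given $g_j\colon C_jT'\to C_jT$ with $j\le k$, the composite $C_jT'\to T_{j-1}$ extends over $T'_{j-1}$, because $\Ext^1_\A(C_{j-1}T',T_{j-1})=0$. This defines the next component and induces $g_{j-1}$. By naturality of $u_k$, the map $g_0$ is a weak equivalence. Put $T(k+1)=T'$.
\end{proof}

Let $K(\A)$ be the chain homotopy category. A tower is a pro-object of $K(\A)$, and the morphism groups between towers are
$$\Hom_{\text{pro-}K(\A)}(\T,\T')=\lim_l\,\colim_k\,\Hom_{K(\A)}(T(k),T'(l)).$$

\begin{theorem}[Comparison Theorem for towers]\label{thm-comparison}
Let $\T$ and $\T'$ be canonical towers of $A$ and $A'$. For $k\ge l$, the rule $\phi\mapsto\gamma(C_0\phi)$ is an isomorphism
$$\Hom_{K(\A)}(T(k),T'(l))\cong[A,A'].$$
Hence canonical towers are unique up to canonical isomorphism, and they define a fully faithful functor from $\Ho$ to the pro-category of $K(\A)$.
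\end{theorem}

\begin{proof}
Write $T=T(k)$ and $T'=T'(l)$. Let $Y$ be a complex of trivially fibrant objects with $Y_j=0$ for $j\gg0$. We claim that every chain map $\phi\colon T\to Y$ is null homotopic. Construct $s_j\colon T_j\to Y_{j+1}$ by descending induction, starting with zero maps. At each step $\phi_j-ds_j$ factors through $C_jT$. It extends to $s_{j-1}\colon T_{j-1}\to Y_j$ because $\Ext^1_\A(C_{j-1}T,Y_j)=0$. This proves the claim.

Apply the claim to the subcomplex of $T'$ in degrees less than $l$, and to its shift. The quotient of $T'$ by this subcomplex is $T'_l$, concentrated in degree $l$, and the quotient sequence is degreewise split. This gives the first isomorphism in
$$\Hom_{K(\A)}(T,T')\cong H^l\Hom(T,T'_l)\xrightarrow{\ \kappa^l\ }[C_0T,\Sigma^lT'_l]\cong[C_0T,C_0T'].$$
The map $\kappa^l$ is bijective by Lemma~\ref{lem-kappa}(1), and the last isomorphism comes from $u_l$ for $T'$. Naturality of $u_l$ shows that the composite is $\phi\mapsto\gamma(C_0\phi)$. This rule respects composition and the transition maps, which gives the remaining assertions.
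\end{proof}

For a canonical tower we define a cochain complex of abelian groups by
$$\Hom(\T_A,B):=\colim_k\Hom(T(k),B).$$
Its differential is precomposition with $d$.

\begin{theorem}\label{thm-cohomology}
Let $\M$ be any abelian model structure and $A$ any object.
\begin{enumerate}
\item For fibrant $B$ and all $n\in\Z$ there are isomorphisms
$$H^n\Hom(\T_A,B)\cong[A,\Sigma^nB],$$
natural in $A$ and $B$. The left side equals $H^n\Hom(T(k),B)$ for every $k\ge\max(n,0)$.
\item Every short exact sequence $\xi\colon0\to B'\to B\to B''\to0$ of fibrant objects stays exact under $\Hom(\T_A,-)$. Its connecting maps correspond under \textup{(1)} to composition with $\Sigma^n\theta(\xi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{lem-kappa}(1), $\kappa^n\colon H^n\Hom(T(k),B)\to[A,\Sigma^nB]$ is bijective for $k\ge\max(n,0)$. These maps commute with the transition maps, and cohomology commutes with directed colimits. Naturality in $A$ follows from Theorem~\ref{thm-comparison} and the naturality of $\kappa^n$.

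(2) For $k>n$ we have $T(k)_n\in\omega$, so $\Hom(T(k)_n,-)$ is exact on $\xi$. This proves the first statement. Now take $k\ge\max(n+2,0)$ and represent a class by $f\colon C_nT(k)\to B''$. Lift the composite $T(k)_n\to B''$ to $B$, and restrict the lift to $g\colon C_{n+1}T(k)\to B'$. The connecting map sends $f$ to $g$. We have constructed a morphism of short exact sequences $\epsilon_n\to\xi$, so $\Sigma\gamma(g)\circ\theta(\epsilon_n)=\theta(\xi)\circ\gamma(f)$. Therefore $\kappa^{n+1}(g)=\Sigma^n\theta(\xi)\circ\kappa^n(f)$.
\end{proof}

\begin{remark}
If $\M$ is hereditary and $A$ is bifibrant, the truncations $0\to C_k\to W_{k-1}\to\cdots$ of $W_A$ form a canonical tower, and $\Hom(\T_A,B)=\Hom(W_A,B)$. So Theorem~\ref{thm-cohomology} recovers \eqref{eq-res}. Passing to $\A^{\mathrm{op}}$ gives the dual computation of $[A,\Sigma^nB]$ from $QA$ and a direct system of complexes attached to $B$.
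\end{remark}

\section{Comparison with the Yoneda Ext groups}\label{sec-Yoneda}

Every object is both a subobject and a quotient of a trivial object. We begin with three consequences.

\begin{lemma}\label{lem-W}
Let $n\ge1$.
\begin{enumerate}
\item Every $\xi\in\Ext^n_\A(A,B)$ has the form $\sigma f$, where $f\colon A\to C$ is a morphism and $\sigma\in\Ext^n_\A(C,B)$ is a $\W$-extension.
\item For every $\xi\in\Ext^n_\A(A,B)$ there is an epimorphism $q\colon W\to A$ with $W$ trivial and $\xi q=0$.
\item Let $j\colon C\to RC$ be a fibrant replacement and $w\colon W\to RC$ an epimorphism with $W$ trivial. Then $(j,w)\colon C\oplus W\to RC$ is an epimorphism with trivial kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $n=1$, embed the middle term in a trivial object $W$ and take $C=W/B$. For $n>1$, write $\xi=\eta\xi'$ with $\eta$ of degree one. Write $\eta=\sigma_1f_1$, and apply induction to $f_1\xi'$.

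(2) The last map $E\to A$ of $\xi$ pulls $\xi$ back to zero. Compose it with an epimorphism from a trivial object.

(3) The kernel is isomorphic to the kernel of the epimorphism $W\to RC/C$ between trivial objects.
\end{proof}

\begin{theorem}\label{thm-Yoneda}
Let $\M$ be any abelian model structure and $n\ge1$. Below, $p\colon A'\to A$ ranges over the epimorphisms with trivial kernel.
\begin{enumerate}
\item Every element of $[A,\Sigma^nB]$ equals $\theta^n(\xi)\circ\gamma(p)^{-1}$ for some $p$ and some $\xi\in\Ext^n_\A(A',B)$.
\item If $A$ is cofibrant, the kernel of $\theta^n$ on $\Ext^n_\A(A,B)$ consists of the classes pulled back along maps from $A$ to trivially cofibrant objects.
\item A class $\xi\in\Ext^n_\A(A,B)$ satisfies $\theta^n(\xi)=0$ if and only if $\xi p=0$ for some $p$.
\end{enumerate}
Consequently $[A,\Sigma^nB]\cong\colim_p\Ext^n_\A(A',B)$.
\end{theorem}

\begin{proof}
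(1) Choose a $\W$-extension $\sigma\in\Ext^n_\A(C,B)$. The given element is $\theta^n(\sigma)\circ v$ for some $v\in[A,C]$. Let $p_0\colon QA\to A$ be a cofibrant replacement, and let $j,w$ be as in Lemma~\ref{lem-W}(3). Represent $\gamma(j)v\gamma(p_0)$ by $h\colon QA\to RC$. Pulling back $(j,w)$ along $h$ gives an epimorphism $p_1\colon A'\to QA$ with trivial kernel, and maps $f,g$ with $jf+wg=hp_1$. Since $\gamma(w)=0$, we get $\gamma(f)=v\gamma(p_0p_1)$. Take $p=p_0p_1$ and $\xi=\sigma f$.

(2) By naturality, $\theta^n$ kills such classes. Conversely, suppose $\theta^n(\xi)=0$, and write $\xi=\sigma f$ as in Lemma~\ref{lem-W}(1). Then $\gamma(f)=0$. By (H1), $jf\colon A\to RC$ factors through a map $w\colon W\to RC$ with $W$ trivial. After adding a trivial summand to $W$, we may assume that $w$ is an epimorphism. Then $f$ factors through the kernel $K$ of $(j,w)$, which is trivial. As $A$ is cofibrant, the map $A\to K$ lifts to $QK\in\QW$.

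(3) The condition is sufficient because $\gamma(p)$ is invertible. For necessity we may first pull back to $QA$, so assume $A$ is cofibrant. By (2), $\xi=\eta g$ with $g\colon A\to W$ and $W$ trivial. Choose $q\colon W'\to W$ for $\eta$ as in Lemma~\ref{lem-W}(2). Its kernel is trivial, and its pullback $p$ along $g$ satisfies $\xi p=0$.

Finally, any two of the maps $p$ are dominated by their fiber product. So every element of the colimit is represented by a single class. The natural map from the colimit is therefore onto by (1) and injective by (3).
\end{proof}

Let $\langle\W\rangle$ be the smallest strictly full triangulated subcategory of $D^b(\A)$ containing $\W$, and let $\pi$ be the quotient functor. We use the standard identification of $\Ext^n_\A(A,B)$ with $\Hom_{D^b(\A)}(A,B[n])$. We also use that, by weak idempotent completeness, a bounded complex vanishing in $D^b(\A)$ is exact \cite[Section~10]{Buh10}.

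\begin{theorem}\label{thm-Verdier}
For every abelian model structure, the inclusion $\A\to D^b(\A)$ induces a triangle equivalence
$$F\colon\Ho\to D^b(\A)/\langle\W\rangle$$
which carries $\theta^n(\xi)$ to $\pi(\xi)$. In particular, $\Ho$ is algebraic, and the maps $\theta^n$ depend only on $\W$.
\end{theorem}

\begin{proof}
\emph{Step 1: resolving complexes.} Let $Y$ be a bounded chain complex and let $m$ be large. There is a quasi-isomorphism $Y'\to Y$ with $Y'$ bounded, $Y'_j=0$ for $j>m$, and $Y'_j\in\W$ for $j<m$. This is the usual construction. Start with $E_a=Y_a$ in the lowest degree, choose epimorphisms $Y'_j\to E_j$ from trivial objects, put $E_{j+1}=Y_{j+1}\times_{E_j}Y'_j$, and stop with $Y'_m=E_m$. Projection onto the top term gives a morphism
\begin{equation}\label{eq-top}
Y\to Y'_m[m]\quad\text{in $D^b(\A)$, with cone in $\langle\W\rangle$.}
\end{equation}

\emph{Step 2: $\langle\W\rangle\cap\A=\W$.} If all terms but one of a bounded exact complex are trivial, then so is the remaining term, by thickness. Let $N$ be a bounded complex of trivial objects. A morphism $N\to Z$ in $D^b(\A)$ is a roof $N\leftarrow Y\to Z$ whose left arrow is a quasi-isomorphism. Replace $Y$ by $Y'$ and apply the observation to the cone of $Y'\to N$. This shows that we may take $Y$ to have trivial terms.

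It follows that the objects isomorphic to bounded complexes of trivial objects are closed under cones. So they form $\langle\W\rangle$. If $Z\in\A$ and $N\to Z$ is an isomorphism, the same observation applied to the cone of $Y\to Z$ shows that $Z$ is trivial.

\emph{Step 3: the functor.} The composite $\A\to D^b(\A)/\langle\W\rangle$ inverts monomorphisms with trivial cokernel and epimorphisms with trivial kernel. So it induces $F$. Given $B$, choose a $\W$-extension $\sigma\in\Ext^1_\A(C,B)$ and put
$$\varphi_B=\pi(\sigma)\circ F(\theta(\sigma))^{-1}\colon F\Sigma B\xrightarrow{\ \cong\ }(FB)[1].$$
Any two choices $\sigma,\sigma'$ are pullbacks of a third, by Lemma~\ref{lem-W}(1) applied to $(\sigma,\sigma')\in\Ext^1_\A(C\oplus C',B)$. Hence $\varphi_B$ does not depend on the choice. The same lemma then gives $\varphi_B\circ F\theta(\xi)=\pi(\xi)$ for every $\xi\in\Ext^1_\A(A,B)$. Applying this to pushouts of $\sigma$ shows that $\varphi$ is natural. By (H2), $F$ is a triangle functor. By splicing, it carries $\theta^n(\xi)$ to $\pi(\xi)$.

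\emph{Step 4: equivalence.} By \eqref{eq-top}, $F$ is essentially surjective. Call $s\in\Ext^m_\A(B,C)$ a \emph{denominator} if its cone lies in $\langle\W\rangle$. We claim that $\theta^m(s)$ is then invertible. Write $s=\sigma g$ as in Lemma~\ref{lem-W}(1). The cones of $s$ and $\sigma$ lie in $\langle\W\rangle$, so the cone of $g$ does too. Make $g$ a monomorphism by adding a trivial summand to its target. Its cokernel is trivial by Step~2. So $g$ is a weak equivalence, which proves the claim.

By the calculus of fractions and \eqref{eq-top}, every morphism $FA\to FB$ has the form $\pi(s)^{-1}\pi(\xi)$, with $s\in\Ext^m_\A(B,C)$ a denominator and $\xi\in\Ext^m_\A(A,C)$. It is the image of $\theta^m(s)^{-1}\theta^m(\xi)$, so $F$ is full. Similarly, if $f\colon A\to B$ in $\A$ satisfies $\pi(f)=0$, then $sf=0$ for some denominator $s$. Hence $\theta^m(s)\gamma(f)=0$, and so $\gamma(f)=0$. Up to isomorphisms of its source and target, every morphism of $\Ho$ is some $\gamma(f)$. Thus $F$ is faithful.

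Finally, $K^b(\A)$ is algebraic, and Verdier quotients of algebraic triangulated categories are algebraic \cite[Section~3.6]{Kel06}.
\end{proof}

\section{When canonical resolutions suffice}\label{sec-range}

Following \cite{ZZ26}, we say $\M$ is \textbf{non-exceptional} if $\Q\cap\R$, with its inherited exact structure, is a Frobenius category with projective-injective objects $\omega$.

\begin{definition}
A \textbf{complete resolution} of $A$ is an exact complex $X$ with trivially cofibrant components and cofibrant cycles, such that $C_0X\cong A$ in $\Ho$.
\end{definition}

These are the complexes in the class $\mathcal C$ of \cite[Section~9]{Gil20}. By Lemma~\ref{lem-kappa}(1), any complete resolution of $A$ computes $[A,\Sigma^nB]$ for all $n$ and all fibrant $B$.

\begin{theorem}\label{thm-range}
The following are equivalent, where $A$ ranges over the cofibrant objects and $B$ over the fibrant objects.
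\begin{enumerate}
\item $\M$ is non-exceptional.
\item Each $A$ fits in a short exact sequence $0\to K\to P\to A\to0$ with $K\in\Q$ and $P\in\QW$.
\item Each $W_A$ is a complete resolution.
\item The maps $\kappa^n\colon H^n\Hom(W_A,B)\to[A,\Sigma^nB]$ are bijective for all $n\in\Z$.
\item There is one $n\ge1$ for which all of these maps $\kappa^n$ are surjective.
\item The maps $\theta^1\colon\Ext^1_\A(A,B)\to[A,\Sigma B]$ are surjective.
\end{enumerate}
When they hold, the maps $\theta^n$ on $\Ext^n_\A(A,B)$ are surjective for all $n\ge1$.
\end{theorem}

\begin{proof}
We use the following consequence of naturality: if $C\to D$ is a weak equivalence and $\theta^1$ is onto for $(D,B)$, then it is onto for $(C,B)$.

(1)$\Rightarrow$(6). The object $RA$ is bifibrant, so there is a short exact sequence $\epsilon\colon0\to K\to W\to RA\to0$ with $K$ bifibrant and $W\in\omega$. By (H1), every element of $[RA,\Sigma B]$ is $\Sigma\gamma(f)\circ\theta(\epsilon)=\theta(f\epsilon)$ for some $f\colon K\to B$. Now use the weak equivalence $A\to RA$.

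(6)$\Rightarrow$(1) and (2). Given $A$, choose a bifibrant $B$ and an isomorphism $A\cong\Sigma B$. Write this isomorphism as $\theta(\xi)$. The middle term of $\xi$ is trivial by (H2), and it is cofibrant. This proves (2). If $A$ is bifibrant, the middle term lies in $\omega$, and in that case either of $A$ and $B$ may be prescribed. The objects of $\omega$ are projective and injective in $\Q\cap\R$, so (1) follows.

(2)$\Rightarrow$(3). Let $0\to C_1\to W_0\to A\to0$ be a special $\QW$-precover, and let $E=P\times_AW_0$. The sequence $0\to K\to E\to W_0\to0$ shows that $E$ is cofibrant. The sequence $0\to C_1\to E\to P\to0$ splits, since $C_1$ is fibrant. So $C_1$ is cofibrant, and by induction so is each $C_j$ with $j\ge0$. The other cycles are cofibrant by construction. Each component is trivial and is an extension of two cycles, so it lies in $\QW$.

(3)$\Rightarrow$(4) is Lemma~\ref{lem-kappa}(1), and (4)$\Rightarrow$(5) is clear.

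(5)$\Rightarrow$(6). Let $C$ be cofibrant, and choose a bifibrant $A\cong\Sigma^{n-1}C$. The cycle $D=C_{n-1}W_A$ is fibrant and is isomorphic to $C$ in $\Ho$. By (H1) there is a weak equivalence $C\to D$. By Lemma~\ref{lem-kappa}(2), $\theta^1$ is onto for $(D,B)$, and hence for $(C,B)$.

For the last assertion, let $\sigma\in\Ext^n_\A(A,C_n)$ be the extension cut out of $W_A$. Then $\kappa^n(f)=\theta^n(f\sigma)$.
\end{proof}

Condition (1) is self-dual, so it also characterizes when canonical coresolutions compute the groups $[A,\Sigma^nB]$.

\begin{corollary}\label{cor-hereditary}
With $A$ and $B$ as above, the following are equivalent: all the maps $\theta^n$, $n\geq1$, are bijective; all the maps $\theta^2$ are injective; $\M$ is hereditary.
\end{corollary}

\begin{proof}
If the maps $\theta^2$ are injective, then $\Ext^2_\A(A,B)=0$ whenever $A$ or $B$ is also trivial. So $\M$ is hereditary. If $\M$ is hereditary, then condition (2) above holds, so each $\theta^n$ is onto. It is injective by Theorem~\ref{thm-Yoneda}(2), because $\Ext^n_\A(\QW,B)=0$.
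\end{proof}

\begin{example}
Suppose $\M$ is a model structure on chain complexes in which contractible complexes are trivial and $\Q$ is closed under shifts. The cone sequence $0\to A[-1]\to P\to A\to0$ verifies (2). Thus \eqref{eq-res} holds unchanged for the non-hereditary models of derived categories in \cite[Theorem~4.1]{Gil26}.
\end{example}

For exceptional structures one may look for a complex other than $W_{QA}$. Its components should be trivially cofibrant, since that is what makes $\Hom(X,-)$ exact on fibrations and produces the long exact sequences. The only candidates are complete resolutions.

\begin{proposition}\label{prop-criterion}
Let $\A$ be abelian and let $X$ be a complex of trivially cofibrant objects. There are isomorphisms $H^n\Hom(X,B)\cong[A,\Sigma^nB]$ for all $n$, natural in fibrant $B$, if and only if $X$ is a complete resolution of $A$.
\end{proposition}

\begin{proof}
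Only necessity remains to be proved. The complex $\Hom(X,I)$ is exact for each $I\in\RW$. Put $C_n=\operatorname{coker}d_{n+1}$. Then every map $C_n\to I$ factors through $C_n\to X_{n-1}$. Taking $C_n\to I$ to be a monomorphism shows that $X$ is exact. The exact sequence
$$\Hom(X_{n-1},I)\to\Hom(C_n,I)\to\Ext^1_\A(C_{n-1},I)\to\Ext^1_\A(X_{n-1},I)=0$$
now shows that the cycles are cofibrant. Lemma~\ref{lem-kappa}(1) gives a natural isomorphism $[C_0,-]\cong[A,-]$ on bifibrant objects. By (H1) and Yoneda's lemma, $C_0\cong A$ in $\Ho$.
\end{proof}

\begin{example}\label{ex-finite}
Let $\A$ be the category of finite dimensional modules over a representation-finite algebra, such as the Nakayama algebras of \cite{ZZ26}. For any $\M$, the class $\W$ is coresolving and covariantly finite. So $({}^\perp\W,\W)$ is a complete cotorsion pair \cite[Section~3]{AR91}. As $\W$ is thick and contains the projectives, $({}^\perp\W,\W,\A)$ is a hereditary model structure. Since ${}^\perp\W\subseteq\Q$, its canonical resolutions are complete resolutions for $\M$. So here a single complex always exists, even when $\M$ is exceptional.
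\end{example}

\section{A model structure in which towers are necessary}\label{sec-example}

Let $S=\mathbb F[t]$, where $\mathbb F$ is a field, $t$ has homological degree $2$, and the differential is zero. Let $\A$ be the abelian category of dg $S$-modules, with shift $M[n]_j=M_{j-n}$. It is a Grothendieck category with enough projectives. Its projective objects are the contractible dg modules that are projective as graded modules. Write $\HOM$ for the dg $S$-module of graded homomorphisms. For semifree $F$, resolving by cones of identity maps gives
\begin{equation}\label{eq-semifree}
\Ext^n_\A(F,M)\cong H_{-n}\HOM(F,M)\qquad(n\ge1).
\end{equation}

Call $M$ \textbf{torsion} if $H_*(M)[t^{-1}]=0$. Call $M$ \textbf{complete} if, for each $j$, the map
$$\prod_{i\ge0}H_{j-2i}M\to\prod_{i\ge0}H_{j-2i}M,\qquad(x_i)\mapsto(x_i-tx_{i+1})$$
is bijective. This says that $\lim$ and $\lim^1$ vanish along $t$. So completeness depends only on the homology in sufficiently low degrees, and it holds if that homology is zero. If $M$ is complete, every sequence of homology classes with $x_i=tx_{i+1}$ is zero.

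Let $P$ be the semifree module on generators $a_i$ of degree $-2i$ and $b_i$ of degree $1-2i$, for $i\ge0$, with $da_i=0$ and $db_i=a_i-ta_{i+1}$. Then $M$ is complete exactly when $\HOM(P,M)$ is acyclic. Hence the torsion modules and the complete modules each form a thick class.

Let $K$ be the cone of $t\colon S[2]\to S$, whose homology is $\mathbb F$ in degree $0$. Define
$$\W=\{\text{complete torsion modules}\},\qquad\R=\{K[n]:n\ge0\}^\perp,\qquad\Q={}^\perp(\R\cap\W).$$

\begin{proposition}\label{prop-triple}
$\M=(\Q,\W,\R)$ is a cofibrantly generated abelian model structure. A module $M$ is fibrant if and only if $t\colon H_jM\to H_{j+2}M$ is injective for $j\ge-1$ and surjective for $j\ge0$. It is trivially fibrant if and only if it is complete and $H_jM=0$ for $j\ge-1$.
\end{proposition}

\begin{proof}
By \eqref{eq-semifree} we have $\Ext^1_\A(S[n],M)=H_{n-1}M$, and there is an exact sequence
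$$H_nM\xrightarrow{t}H_{n+2}M\to\Ext^1_\A(K[n],M)\to H_{n-1}M\xrightarrow{t}H_{n+1}M.$$
This gives the description of $\R$. The description of $\R\cap\W$ follows, and it shows that
$$\R\cap\W=\big(\{S[n]:n\ge0\}\cup\{P[n]:n\in\Z\}\big)^\perp .$$

In a Grothendieck category with enough projectives, a cotorsion pair whose right class is $\mathcal S^\perp$ for a set $\mathcal S$ is complete. Its left class consists of the summands of transfinite extensions of projectives and members of $\mathcal S$ \cite[Section~6]{Hov02}. So $(\Q,\R\cap\W)$ and $({}^\perp\R,\R)$ are complete. Moreover each module in ${}^\perp\R$ is torsion and has no homology in negative degrees. Hence ${}^\perp\R\subseteq\Q\cap\W$.

Conversely, let $M\in\Q\cap\W$, and choose $0\to N\to M'\to M\to0$ with $M'\in{}^\perp\R$ and $N\in\R$. Then $N\in\W$ by thickness, so the sequence splits and $M\in{}^\perp\R$. Thus $\M$ is an abelian model structure. It is cofibrantly generated because both cotorsion pairs come from sets \cite[Section~6]{Hov02}.
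\end{proof}

\begin{theorem}\label{thm-example}
For this model structure the following hold.
\begin{enumerate}
\item No complex $X$ of trivially cofibrant objects has $H^n\Hom(X,B)\cong[S,\Sigma^nB]$ for all $n$, naturally in fibrant $B$.
\item No complex $Y$ of trivially fibrant objects has $H^n\Hom(A,Y)\cong[A,\Sigma^nS]$ for all $n$, naturally in cofibrant $A$.
\item If $A$ and $B$ are any objects isomorphic to $S$ in $\Ho$, then $\theta^n\colon\Ext^n_\A(A,B)\to[A,\Sigma^nB]$ fails to be bijective for infinitely many $n$.
\end{enumerate}
Consequently no hereditary abelian model structure on $\A$ has $\W$ as its class of trivial objects.
\end{theorem}

\begin{proof}
The torsion class and the complete class are thick and contain $\W$, so each is invariant under weak equivalence. Therefore every object isomorphic to $S$ in $\Ho$ is complete and is not torsion.

(1) By Proposition~\ref{prop-criterion}, $X$ would be a complete resolution of $S$. The cycle $C_0$ is a complete module, and so are the components of $X$. Hence every cycle $C_n$ is complete.

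Fix $n$. Let $I$ be the quotient of $C_{n+1}$ by the dg submodule consisting of the cycles of degree $-1$ and all elements of degree at least $0$. The map $C_{n+1}\to I$ is an isomorphism on $H_j$ for $j\le-2$, and $H_jI=0$ for $j\ge-1$. So $I$ is trivially fibrant by Proposition~\ref{prop-triple}. Since $C_n$ is cofibrant, $C_{n+1}\to I$ extends over $X_n$. It follows that $H_jC_{n+1}\to H_jX_n$ is injective for $j\le-2$. Equivalently, the connecting map
$$\partial\colon H_{j+1}C_n\to H_jC_{n+1}$$
is zero for $j\le-2$.

Each $\partial$ lowers degree by one, so every element of $H_*C_0$ is killed by an iterate of these maps. But they are $S$-linear and become isomorphisms after inverting $t$, because each $X_n$ is torsion. So $C_0$ is torsion, a contradiction.

(2) By the dual of Proposition~\ref{prop-criterion}, $Y$ would be made of short exact sequences $0\to Z^m\to Y^m\to Z^{m+1}\to0$, with each $Z^m$ fibrant and $Z^0\cong S$ in $\Ho$. Since $H_iY^m=0$ for $i\ge-1$, the connecting maps $H_{i+1}Z^{m+1}\to H_iZ^m$ are bijective for $i\ge-1$. Form the graded $S$-module $G$ with
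$$G_j=\lim_{m\ge0}H_{j+m}Z^m .$$
The projection $G_j\to H_{j+m}Z^m$ is bijective whenever $j+m\ge0$. As each $Z^m$ is fibrant, $t$ acts bijectively on $G$. Completeness of $Z^0$ then forces the projection $G\to H_*Z^0$ to be zero. But this projection is bijective in nonnegative degrees. So $H_jZ^0=0$ for $j\ge0$, and $Z^0$ is torsion, a contradiction.

(3) First note that an acyclic dg module $N$ has projective dimension at most one in $\A$. Indeed, the kernel $N'$ of an epimorphism from a projective object to $N$ is acyclic. Since $S$ is a graded principal ideal domain, $N'$ and its module of cycles are projective as graded modules. So $N'$ is contractible, and hence projective in $\A$.

Suppose $\theta^n$ is bijective for all $n\ge n_0$, where $n_0\ge3$. Choose a surjective quasi-isomorphism $F\to A$ with $F$ semifree. It is a weak equivalence, and by the previous paragraph it induces isomorphisms on $\Ext^n_\A(-,B)$ for $n\ge3$. So we may assume $A=F$.

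Cones of identity maps give an exact sequence
$$0\to F[-2]\to P_1\to P_0\to F\to0$$
with $P_0,P_1$ projective. Splicing with this $\W$-extension identifies $\Ext^n_\A(F[-2],B)$ with $\Ext^{n+2}_\A(F,B)$. Hence $\theta^n$ is also bijective for $(F[-2],B)$ when $n\ge n_0$.

The map $t\colon F\to F[-2]$ is a monomorphism. Its cokernel is killed by $t$, and so lies in $\W$. Thus $t$ is a weak equivalence, and it induces a bijection
$$\Ext^n_\A(F[-2],B)\to\Ext^n_\A(F,B)\qquad(n\ge n_0).$$
By \eqref{eq-semifree}, this bijection is $t\colon H_{-n-2}E\to H_{-n}E$, where $E=\HOM(F,B)$. The module $E$ is complete, because $\HOM(P,E)\cong\HOM(F,\HOM(P,B))$ is acyclic. Therefore $H_{-n}E=0$, and hence $[S,\Sigma^nS]=0$, for all $n\ge n_0$. On the other hand, $F\cong\Sigma^2(F[-2])\cong\Sigma^2F$ in $\Ho$. So $[S,\Sigma^nS]\cong[S,S]\ne0$ for all even $n$, a contradiction.

Finally, suppose a hereditary model structure had the same class $\W$. By Theorem~\ref{thm-Verdier} it would have the same maps $\theta^n$. By Corollary~\ref{cor-hereditary}, its cofibrant and fibrant replacements of $S$ would then contradict (3).
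\end{proof}

\begin{thebibliography}{Gil26}

\bibitem[AR91]{AR91} M.~Auslander and I.~Reiten, \emph{Applications of contravariantly finite subcategories}, Adv. Math. 86 (1991), 111--152.

\bibitem[B\"uh10]{Buh10} T.~B\"uhler, \emph{Exact categories}, Expo. Math. 28 (2010), 1--69.

\bibitem[Gil11]{Gil11} J.~Gillespie, \emph{Model structures on exact categories}, J. Pure Appl. Algebra 215 (2011), 2892--2902.

\bibitem[Gil20]{Gil20} J.~Gillespie, \emph{Canonical resolutions in hereditary abelian model categories}, arXiv:2002.04790.

\bibitem[Gil25]{Gil25} J.~Gillespie, \emph{Abelian Model Category Theory}, Cambridge University Press, 2025.

\bibitem[Gil26]{Gil26} J.~Gillespie, \emph{Acyclic complexes of FP-injective modules over Ding-Chen rings}, arXiv:2602.09371.

\bibitem[Hov02]{Hov02} M.~Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. 241 (2002), 553--592.

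\bibitem[IY17]{IY} O.~Iyama and D.~Yang, \emph{Quotients of triangulated categories and equivalences of Buchweitz, Orlov and Amiot--Guo--Keller}, arXiv:1702.04475.

\bibitem[Kel06]{Kel06} B.~Keller, \emph{On differential graded categories}, Proceedings of the ICM (Madrid, 2006), Vol.~II, 151--190.

\bibitem[NOS21]{NOS} H.~Nakaoka, Y.~Ogawa and A.~Sakai, \emph{Localization of extriangulated categories}, arXiv:2103.16907.

\bibitem[NP19]{NP19} H.~Nakaoka and Y.~Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019), 117--193.

\bibitem[Sto13]{Sto13} J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Exact model categories, approximation theory, and cohomology of quasi-coherent sheaves}, arXiv:1301.5206.

\bibitem[ZZ26]{ZZ26} C.~Zhang and P.~Zhang, \emph{Exceptional model structures and the induced extriangulated categories}, arXiv:2609.03524.

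\end{thebibliography}

\end{document}
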